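# The unbounding number and partition relations for ω₁ω, ω₁ω² and ω₁²

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathfrak b=\aleph_1$ alone implies $\omega_1^2\nrightarrow(\omega_1\omega,4)^2$, and $\alpha\nrightarrow(\alpha,3)^2$ for every ordinal $\omega_1<\alpha<\omega_2$. The basic relations generalise to every $\kappa=\kappa^{<\kappa}$. In the other direction, $\mathrm{add}(\mathcal M)>\aleph_1$ implies $\omega_1\omega\to(\omega_1\omega,n)^2$ and $\omega_1\omega^2\to(\omega_1\omega^2,n)^2$ for all finite $n$. Together with a consistency theorem of Garti and Shelah, these results answer three questions of Chen, Garti and Weinert.

## 1. Introduction

For ordinals $\alpha,\beta$ and finite $n$, the relation $\alpha\to(\beta,n)^2$ says that every $K_n$-free graph on $\alpha$ has an independent set of order type $\beta$. Products and powers in partition relations are ordinal operations.

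Let $\kappa$ be an infinite regular cardinal and $\lambda=\kappa^+$. The unbounding and dominating numbers of $({}^\kappa\kappa,\le^*)$ are $\mathfrak b_\kappa\le\mathfrak d_\kappa$. The principle $\mathrm{stick}(\kappa)$ says that there is a family of $\lambda$ sets of size $\kappa$ such that every $X\in[\lambda]^\lambda$ contains one of them. We omit $\kappa$ when $\kappa=\omega$.

### Previous results

Consider the relations

- **(a)** $\lambda^2\nrightarrow(\lambda\kappa,4)^2$,
- **(b)** $\lambda\kappa\nrightarrow(\lambda\kappa,3)^2$,
- **(c)** $\lambda^2\nrightarrow(\lambda^2,3)^2$.

They were first obtained from instances of GCH, by Baumgartner and Hajnal [2], Erdős and Hajnal [4], and Hajnal [7] respectively. The hypotheses were later weakened as follows.

| Relation | From $\mathfrak d_\kappa=\lambda$ | Using stick |
|---|---|---|
| (a) | Chen–Garti–Weinert [3, Theorem 2.9] | $\mathfrak b_\kappa=\lambda$ and $\mathrm{stick}(\kappa)$: [3, Theorem 4.3] |
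| (b) | Larson [9] | $\mathfrak b_\kappa=\lambda$ and $\mathrm{stick}(\kappa)$: Lambie-Hanson–Weinert [8] |
| (c) | Larson [9] | stick, for $\kappa=\omega$: Takahashi [12] |

On the positive side, Baumgartner [1] proved from $\mathrm{MA}_{\aleph_1}$ that $\omega_1\omega$ and $\omega_1\omega^2$ satisfy $\alpha\to(\alpha,3)^2$. Whether $\omega_1^2\to(\omega_1^2,3)^2$ is consistent is an old open problem. Golshani [6] recently showed that its failure is consistent with $\mathrm{MA}_{\aleph_1}(\sigma\text{-centered})$.

Chen, Garti and Weinert ask whether either of stick and $\mathfrak b=\aleph_1$, on its own, implies

- $\omega_1\omega^2\nrightarrow(\omega_1\omega^2,3)^2$ or $\omega_1\omega\nrightarrow(\omega_1\omega,3)^2$ [3, Question 6.2];
- $\omega_1^2\nrightarrow(\omega_1\omega,4)^2$ [3, Question 6.3].

They also ask whether $\mathfrak b=\aleph_1$ implies $\omega_1^2\nrightarrow(\omega_1^2,3)^2$ [3, Question 6.5].

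### New results

**Theorem A.** *Let $\kappa=\kappa^{<\kappa}$ be infinite and suppose $\mathfrak b_\kappa=\kappa^+=\lambda$. Then (a), (b) and (c) hold. In particular, $\mathfrak b=\aleph_1$ implies*
$$\omega_1^2\nrightarrow(\omega_1\omega,4)^2,\qquad \omega_1\omega\nrightarrow(\omega_1\omega,3)^2,\qquad \omega_1^2\nrightarrow(\omega_1^2,3)^2 .$$

**Theorem B.** *If $\mathrm{add}(\mathcal M)>\aleph_1$, then for all finite $n$,*
$$\omega_1\omega\to(\omega_1\omega,n)^2\qquad\text{and}\qquad\omega_1\omega^2\to(\omega_1\omega^2,n)^2 .$$

Here $\mathcal M$ is the meagre ideal. We use the Miller–Truss formula $\mathrm{add}(\mathcal M)=\min\{\mathfrak b,\mathrm{cov}(\mathcal M)\}$.

Section 4 deduces that the questions above have the answer yes for $\mathfrak b=\aleph_1$ and no for stick. It also shows that when $\mathrm{cov}(\mathcal M)>\aleph_1$, each of (a) and (b) for $\kappa=\omega$ is *equivalent* to $\mathfrak b=\aleph_1$.

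For $\kappa=\omega$ the assumption $\kappa^{<\kappa}=\kappa$ is automatic, so Theorem A strengthens both cited theorems of [3]. The improvement is strict: in the Cohen model $\mathfrak b=\aleph_1<\mathfrak d$ and stick fails. For uncountable $\kappa$ with $\kappa^{<\kappa}>\kappa$ we do not improve the earlier results. The hypothesis of Theorem B is strictly weaker than $\mathrm{MA}_{\aleph_1}$, as the Hechler model shows.

The general shape of our graphs comes from [4, 7]. Excluding $K_4$ by the order in which columns are treated follows [2, 3], and the use of scales goes back to [9].

The new feature is that a vertex may have $\kappa$ neighbours in a later column, whereas in [3, 8] it has fewer than $\kappa$. These neighbours lie on sequences converging to ordinals from a stationary set reserved for that column. A ZFC colouring keeps apart the sequences used by vertices of different columns, and this replaces stick.

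## 2. Proof of Theorem A

Assume the hypotheses of Theorem A. Note that $\kappa$ is regular. Call a set *small* if it has size less than $\kappa$.

### 2.1. Tools

We use two theorems of ZFC.

**Todorcevic's function** [13, §§3.1, 9.1]. There is $\rho:[\lambda]^2\to\kappa$ such that the sets
$$B(\beta,i)=\{\alpha<\beta:\rho(\alpha,\beta)<i\}\qquad(\beta<\lambda,\ i<\kappa)$$
are small, and for $\alpha<\beta<\gamma$,
$$\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad \rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.$$
These inequalities immediately give:

- **(R1)** If $\delta<\beta$ and $\rho(\delta,\beta)<i$, then $B(\beta,i)\cap\delta=B(\delta,i)$.
- **(R2)** If $\alpha<\beta<\gamma$ and $\rho(\beta,\gamma)<\rho(\alpha,\gamma)$, then $\rho(\alpha,\beta)=\rho(\alpha,\gamma)$.

**The rectangular colouring** (Moore [10] for $\kappa=\omega$, Shelah for $\kappa>\omega$; see Rinot–Todorcevic [11] for a uniform proof). There is $c:[\lambda]^2\to\lambda$ such that for all $X,Y\in[\lambda]^\lambda$ and $a<\lambda$ there are $x\in X$ and $y\in Y$ with $x<y$ and $c(x,y)=a$. Consequently:

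- **(C)** If $X\in[\lambda]^\lambda$ and $a<\lambda$, then for all sufficiently large $\nu<\lambda$ there is $x\in X\cap\nu$ with $c(x,\nu)=a$.

The hypothesis $\mathfrak b_\kappa=\lambda$ enters only through the next lemma. For $\kappa=\omega$, a club is just an infinite set.

**Lemma 1.** *There are clubs $C_\beta\subseteq\kappa$ $(\beta<\lambda)$ with the following property, where $n_\beta(i)=\min(C_\beta\setminus(i+1))$. For every $h:\kappa\to\kappa$ and all sufficiently large $\beta<\lambda$, there are unboundedly many $i\in C_\beta$ with $n_\beta(i)>h(i)$.*

*Proof.* Let $\langle u_\beta:\beta<\lambda\rangle$ be a $\le^*$-increasing unbounded sequence of nondecreasing functions. Choose $C_\beta$ so that $n_\beta(i)>u_\beta(i)$ for all $i\in C_\beta$.

We may assume that $h$ is nondecreasing. Suppose $n_\beta(i)\le h(i)$ for all large $i\in C_\beta$. For large $k<\kappa$, put $i=\max(C_\beta\cap(k+1))$ and $i'=n_\beta(i)$. Then $k<i'\le h(k)$, so
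$$u_\beta(k)\le u_\beta(i')<n_\beta(i')\le h(i')\le h(h(k)).$$
Thus $u_\beta\le^*h\circ h$, which holds for only boundedly many $\beta$. ∎

### 2.2. Vertices and guesses

We treat (a), (b) and (c) together. Put $\Gamma=\kappa$ in case (b), and $\Gamma=\lambda$ otherwise. The vertex set is
$$V=\{(a,\beta):a<\Gamma,\ a<\beta<\lambda\},$$
ordered lexicographically. It has order type $\lambda\Gamma$. *Column $a$* consists of the vertices with first coordinate $a$.

Fix pairwise disjoint stationary sets
$$S_\gamma\subseteq\{\nu<\lambda:\nu>\gamma,\ \mathrm{cf}(\nu)=\kappa\}\qquad(\gamma<\Gamma),$$
and let $S$ be their union. A *guess* is a triple $t=(\gamma,\nu,\xi)$ with $\gamma<\Gamma$, $\nu\in S_\gamma$ and $\nu\le\xi<\lambda$. Put
$$I(t)=\begin{cases}\{\gamma\}&\text{in case (a)},\\ [\gamma,\kappa)&\text{in case (b)},\\ [\gamma,\nu)&\text{in case (c)}.\end{cases}$$
In each case $\gamma\in I(t)\subseteq\nu$.

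A vertex $p=(a,\beta)$ *uses $t$ at stage $i\in C_\beta$* if
$$a<\gamma,\qquad a\in B(\beta,i),\qquad I(t)\cap B(\beta,i)=\emptyset,\qquad \gamma,\nu,\xi\in B(\beta,n_\beta(i)).\tag{1}$$
This implies $\xi<\beta$ and
$$\rho(a,\beta)<i\le\rho(\gamma,\beta)<n_\beta(i).\tag{2}$$
In particular, the stage is determined by $\beta$ and $\gamma$.

Let $T(p)$ be the set of guesses used by $p$. Well-order it by the lexicographic order $\prec$ on the tuples $(i,\gamma,\nu,\xi)$. Fewer than $\kappa$ guesses are used at each stage. Hence each $t\in T(p)$ has fewer than $\kappa$ predecessors, and fewer than $\kappa$ members of $T(p)$ have a given first coordinate.

### 2.3. The graph

By recursion on $\beta$ we define, for each vertex $p=(a,\beta)$, a set
$$F(p)\subseteq\{(\gamma,x)\in V:a<\gamma<x<\beta\}.$$
The edges of the graph will be the pairs $\{p,q\}$ with $q\in F(p)$.

Once $F(p)$ is defined, for $\gamma<\Gamma$ and $\mu\in S_\gamma$ we put
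$$r(p,\mu)=\sup\{y+1: y<\mu,\ (\gamma,y)\in F(p),\ c(y,\mu)\ne a\}.$$
We maintain the condition
$$r(p,\mu)<\mu\quad\text{for all }\mu\in S.\tag{3}$$

Let $p=(a,\beta)$, and suppose that all vertices with second coordinate below $\beta$ have been treated. Let $t=(\gamma,\nu,\xi)\in T(p)$. For $i<\kappa$, let $U(a,t,i)$ be the set of all $x$ such that

- $\gamma<x<\nu$ and $c(x,\nu)=a$;
- $\mu<x$ for every $\mu\in B(\nu,i)$;
- $r((\gamma,x),\mu)=r((\gamma,\xi),\mu)$ for every $\mu\in B(\nu,i)\cap S$.

This set is well defined because $\nu\le\xi<\beta$, and it does not depend on $\beta$. Put
$$L(p,t)=\bigcup_{i\in C_\beta}\bigl(U(a,t,i)\cap B(\nu,n_\beta(i))\bigr).$$
For $\mu<\nu$, the terms with $i\le\rho(\mu,\nu)$ have small union, and in all other terms $\mu\in B(\nu,i)$. Therefore:

- **(L1)** $L(p,t)\cap\mu$ is small for every $\mu<\nu$.
- **(L2)** $\{r((\gamma,x),\mu):x\in L(p,t)\}$ is small for every $\mu\in S\cap\nu$.

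Let $\eta(p,t)$ be the supremum of the following ordinals, where $t'=(\gamma',\nu',\xi')$ ranges over the $\prec$-predecessors of $t$ with $\gamma'<\gamma$:

- the ordinal $\nu'$, if $\nu'<\nu$;
- the ordinals $r((\gamma',x),\nu)$ for $x\in L(p,t')$, if $\nu'>\nu$.

By (L2), and by (3) for earlier vertices, these form a small subset of $\nu$. Since $\mathrm{cf}(\nu)=\kappa$, we have $\eta(p,t)<\nu$. Define
$$K(p,t)=\{x\in L(p,t):x\ge\eta(p,t)\},\qquad F(p)=\bigcup_{t=(\gamma,\nu,\xi)\in T(p)}\{\gamma\}\times K(p,t).$$

To verify (3), let $\mu\in S_\gamma$. There are fewer than $\kappa$ guesses $(\gamma,\nu,\xi)\in T(p)$, so it suffices to show that each contributes a bounded subset of $\mu$ to the definition of $r(p,\mu)$. If $\nu<\mu$, the contribution is bounded by $\nu$. If $\nu>\mu$, it is small by (L1). If $\nu=\mu$, it is empty, because $c(x,\nu)=a$ on $L(p,t)$. This completes the construction.

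### 2.4. Cliques

**Lemma 2.** *Suppose $p=(a,\beta)$, $q=(\gamma,x)$ and $q'=(\gamma',x')$ form a triangle, with $a<\gamma<\gamma'$. Then we are in case (a), and*
$$\rho(a,\beta)<\rho(\gamma',\beta)<\rho(\gamma,\beta).$$

*Proof.* We have $q,q'\in F(p)$ and $q'\in F(q)$, so $x'<x$. Choose $t=(\gamma,\nu,\xi)$ and $t'=(\gamma',\nu',\xi')$ in $T(p)$ with $x\in K(p,t)$ and $x'\in K(p,t')$. Let $i$ and $i'$ be their stages. Since $S_\gamma\cap S_{\gamma'}=\emptyset$, we have $\nu\neq\nu'$.

Suppose $i\le i'$, so that $t\prec t'$. If $\nu<\nu'$, then $x<\nu\le\eta(p,t')\le x'$, a contradiction. If $\nu'<\nu$, then $c(x',\nu')=a\ne\gamma$ and $q'\in F(q)$ give
$$x'<r(q,\nu')\le\eta(p,t')\le x',$$
again a contradiction.

Hence $i'<i$, and so $n_\beta(i')\le i$. The stated inequalities now follow from (2). Moreover $\gamma'\in B(\beta,i)$, so $\gamma'\notin I(t)$ by (1). This is impossible in case (b), where $\gamma<\gamma'<\kappa$. It is also impossible in case (c), since $\gamma<\gamma'<x'<x<\nu$. ∎

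Columns are independent, so the graph is triangle-free in cases (b) and (c).

In case (a), suppose that the vertices $p_k=(a_k,\beta_k)$, $k<4$, form a $K_4$, with $a_0<a_1<a_2<a_3$. Lemma 2 for the triangles containing $p_0$ gives
$$\rho(a_3,\beta_0)<\rho(a_2,\beta_0)<\rho(a_1,\beta_0).$$
By (R2),
$$\rho(a_2,a_3)=\rho(a_2,\beta_0)<\rho(a_1,\beta_0)=\rho(a_1,a_3).$$
Lemma 2 for $p_1,p_2,p_3$ gives $\rho(a_1,\beta_1)<\rho(a_3,\beta_1)<\rho(a_2,\beta_1)$. By subadditivity and (R2),
$$\rho(a_1,a_3)\le\rho(a_3,\beta_1)<\rho(a_2,\beta_1)=\rho(a_2,a_3).$$
The last two displays contradict each other. So in case (a) the graph is $K_4$-free.

### 2.5. Independent sets

**Lemma 3.** *Let $a<\gamma<\Gamma$, and let $X\subseteq\lambda\setminus(\gamma+1)$ have size $\lambda$. There is a guess $t=(\gamma,\nu,\xi)$ such that, for all sufficiently large $\beta$, if $(a,\beta)$ uses $t$ then it has a neighbour in $\{\gamma\}\times X$.*

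*Proof.* Let $\chi$ be a large regular cardinal. Choose $M\prec H(\chi)$ of size $\kappa$, containing $\lambda,c,r,X,a,\gamma$ and closed under sequences of length less than $\kappa$, such that $\nu=M\cap\lambda$ belongs to $S_\gamma$.

To obtain $M$, use $\kappa^{<\kappa}=\kappa$ to build a continuous chain $\langle M_\alpha:\alpha<\lambda\rangle$ of elementary submodels of size $\kappa$ containing these parameters, with $\alpha\in M_{\alpha+1}$ and ${}^{<\kappa}M_\alpha\subseteq M_{\alpha+1}$. Then take $M=M_\nu$ for some $\nu\in S_\gamma$ with $M_\nu\cap\lambda=\nu$. Closure follows from $\mathrm{cf}(\nu)=\kappa$.

Pick $\xi\in X\setminus\nu$ and put $t=(\gamma,\nu,\xi)$. For $i<\kappa$, let $X_i$ be the set of $x\in X$ that lie above all members of $B(\nu,i)$ and satisfy
$$r((\gamma,x),\mu)=r((\gamma,\xi),\mu)\quad\text{for all }\mu\in B(\nu,i)\cap S.$$
The set $B(\nu,i)$ belongs to $M$. So does the function $\mu\mapsto r((\gamma,\xi),\mu)$ on $B(\nu,i)\cap S$, because by (3) it is a small subset of $\nu\times\nu$. Hence $X_i\in M$. Since $\xi\in X_i\setminus\nu$, the set $X_i$ is unbounded in $\lambda$.

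The least threshold in (C) for $X_i$ and $a$ lies in $M$, hence below $\nu$. So there is $x_i\in X_i\cap\nu$ with $c(x_i,\nu)=a$. That is, $x_i\in X\cap U(a,t,i)$.

Put $h(i)=\rho(x_i,\nu)$. Let $\beta$ be large enough for Lemma 1 to apply to $h$, and suppose that $p=(a,\beta)$ uses $t$. Choose $i\in C_\beta$ with $n_\beta(i)>h(i)$, so large that $\eta(p,t)\in B(\nu,i)$. Then $x_i\in L(p,t)$ and $x_i>\eta(p,t)$. Thus $(\gamma,x_i)\in F(p)$. ∎

Now let $H\subseteq V$ have order type $\lambda\kappa$ in cases (a) and (b), and $\lambda^2$ in case (c). We show that $H$ contains an edge.

Write $H_\gamma=\{x:(\gamma,x)\in H\}$, and call $\gamma$ *full* if $|H_\gamma|=\lambda$. Split $H$ into consecutive pieces of type $\lambda$. Each piece is bounded in $V$, so it has a final segment inside one column, and different pieces give different columns. Hence there are at least $\kappa$ full ordinals, and $\lambda$ of them in case (c).

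Let $a$ be the least full ordinal. For each full $\gamma>a$, let $t_\gamma=(\gamma,\nu_\gamma,\xi_\gamma)$ be given by Lemma 3 for $X=H_\gamma$. Choose a set $A$ of $\kappa$ full ordinals above $a$. In case (c), choose it so that the intervals $[\gamma,\nu_\gamma)$, $\gamma\in A$, are pairwise disjoint.

Every small set is disjoint from $I(t_\gamma)$ for some $\gamma\in A$. In cases (a) and (c) this holds because the sets $I(t_\gamma)$ are pairwise disjoint. In case (b) it holds because $A$ is unbounded in $\kappa$.

Fix $\delta<\lambda$ above all $\xi_\gamma$, $\gamma\in A$. For each $i<\kappa$ choose $\gamma(i)\in A$ with $I(t_{\gamma(i)})\cap B(\delta,i)=\emptyset$. Then choose $h(i)<\kappa$ so that all three coordinates of $t_{\gamma(i)}$ lie in $B(\delta,h(i))$.

Take $\beta\in H_a$ above $\delta$, large enough for Lemma 1 to apply to $h$ and for Lemma 3 to apply to every $t_\gamma$, $\gamma\in A$. Choose $i\in C_\beta$ with
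$$i>\max\{\rho(a,\beta),\rho(\delta,\beta)\}\qquad\text{and}\qquad n_\beta(i)>h(i).$$
By (R1), $B(\beta,i)\cap\delta=B(\delta,i)$ and $B(\beta,n_\beta(i))\supseteq B(\delta,h(i))$. So (1) holds, and $(a,\beta)$ uses $t_{\gamma(i)}$. By Lemma 3, the vertex $(a,\beta)\in H$ has a neighbour in $H$. This proves Theorem A. ∎

## 3. Proof of Theorem B

Assume $\mathfrak b>\aleph_1$ and $\mathrm{cov}(\mathcal M)>\aleph_1$.

Identify $\omega_1\omega^2$ with $\omega\times\omega\times\omega_1$, ordered lexicographically. In this section a *column* is a set $\{i\}\times\{k\}\times\omega_1$, and a *row* is a set $\{i\}\times\omega\times\omega_1$. A *block* is an uncountable subset of a column. The *columns of $Z$* are those intersections of $Z$ with columns that are blocks.

A set is *1-large* if it has infinitely many columns. It is *2-large* if it meets infinitely many rows in 1-large sets. A 1-large subset of a row has type $\omega_1\omega$, and a 2-large set has type $\omega_1\omega^2$. For $d\in\{1,2\}$, the sets that are not $d$-large form an ideal.

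Fix a graph on $\omega\times\omega\times\omega_1$. Write $N(z)$ for the neighbourhood of $z$, and $N(D)=\bigcup_{z\in D}N(z)$. Write $R\Rightarrow_d W$ if there is an edge between every block contained in $R$ and every $d$-large subset of $W$. This relation is preserved when either side is shrunk.

### 3.1. Derived ideals

All σ-ideals on a block are assumed to contain its countable subsets. Let $\mathcal I$ be a σ-ideal on a block $Y$, and let $X$ be a block. Define $\mathcal I[X]$ to be the possibly improper σ-ideal generated by those $Y'\subseteq Y$ for which
$$\{z\in X:Y'\cap N(z)\in\mathcal I\}\ \text{ is uncountable}.$$
If $X'\subseteq X$ is a block, then $\mathcal I\subseteq\mathcal I[X']\subseteq\mathcal I[X]$. Also,
$$Y'\notin\mathcal I[X]\ \Longrightarrow\ Y'\cap N(z)\notin\mathcal I\ \text{ for all but countably many }z\in X.\tag{4}$$

**Lemma 4.** *Let $Y$ be a block and $Z$ a $d$-large set. Suppose that $Y\Rightarrow_dZ$ and that each $y\in Y$ has only countably many neighbours in $Z$. Let $\mathcal I$ be a proper σ-ideal on $Y$. Then there is a $d$-large $Z'\subseteq Z$ such that $\mathcal I[X]$ is proper for every block $X\subseteq Z'$.*

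*Proof.* We first show:

$(*)$ Every $d$-large $W\subseteq Z$ has a countable subset $D$ such that $Y\setminus N(D)$ is countable.

Suppose that this fails for $W$. By recursion on $\alpha<\omega_1$, choose a new point $y_\alpha\in Y\setminus N(\bigcup_{\beta<\alpha}D_\beta)$. Then let $D_\alpha$ consist of one new point from each column of $W$, chosen outside $\bigcup_{\beta\le\alpha}N(y_\beta)$. There is no edge between the block $\{y_\alpha:\alpha<\omega_1\}$ and the $d$-large set $\bigcup_\alpha D_\alpha$. This contradicts $Y\Rightarrow_d Z$ and proves $(*)$.

Call a column of $Z$ *bad* if $Y\in\mathcal I[X]$ for every block $X$ inside it. It suffices to show that the union of the bad columns is not $d$-large. For then we can form $Z'$ by taking, in each other column of $Z$, a block $X$ with $\mathcal I[X]$ proper.

Suppose that the union is $d$-large, and list the bad columns as $Z_k$, $k<\omega$. Fix $k$. By badness we can recursively choose blocks $X_s$ for $s\in\omega^{<\omega}$, and sets $Y_s\subseteq Y$ for $s\ne\emptyset$, such that
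$$X_\emptyset=Z_k,\qquad X_{s^\frown m}\subseteq X_s,\qquad Y=\bigcup_{m<\omega}Y_{s^\frown m},$$
and $Y_s\cap N(z)\in\mathcal I$ for all $z\in X_s$.

For each $y\in Y$, the set of $b\in\omega^\omega$ with $y\in\bigcup_{l\ge1}Y_{b\restriction l}$ is open and dense. As $\mathrm{cov}(\mathcal M)>\aleph_1$, some $b$ lies in all these sets. Put $X^k_l=X_{b\restriction l}$ and $Y^k_l=Y_{b\restriction l}$. Thus the blocks $X^k_l$ decrease with $l$, and $Y=\bigcup_{l\ge1}Y^k_l$.

For $y\in Y$, let $g_y(k)$ be the least $l\geq1$ with $y\in Y^k_l$. As $\mathfrak b>\aleph_1$, some $g$ eventually dominates every $g_y$. Since $\mathcal I$ is a proper σ-ideal, there is $k_0$ such that
$$Y'=\{y\in Y:g_y(k)\le g(k)\text{ for all }k\ge k_0\}\notin\mathcal I.$$
The set $W=\bigcup_{k\ge k_0}X^k_{g(k)}$ is $d$-large. For $k\ge k_0$ and $z\in X^k_{g(k)}$ we have
$$Y'\cap N(z)\subseteq\bigcup_{1\le l\le g(k)}\bigl(Y^k_l\cap N(z)\bigr)\in\mathcal I.$$
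Applying $(*)$ to $W$ gives $Y'\in\mathcal I$, a contradiction. ∎

### 3.2. Finding cliques

A *$d$-chain* is a finite sequence $Z_0,Z_1,\dots$ of $d$-large sets, not necessarily distinct, with $Z_i\Rightarrow_dZ_j$ whenever $i<j$.

**Lemma 5.** *For $n\ge1$, the union of a $d$-chain of length $n!$ contains a $K_n$.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial. Put $m=(n-1)!$, and suppose that the union contains no $K_n$. We construct blocks $X_0,\dots,X_{n-1}$ in the union, and proper σ-ideals $\mathcal I_{i,j}$ on $X_i$ for $i\le j<n$, such that
$$\mathcal I_{j,j}=[X_j]^{\le\omega},\qquad \mathcal I_{i,j}=\mathcal I_{i,j-1}[X_j]\quad(i<j).$$

Before step $j$ we will have a $d$-chain of length at least $(n-j)m$. For every $i<j$ and every member $Z$ of this chain, $X_i\Rightarrow_dZ$ will hold, and each point of $X_i$ will have only countably many neighbours in $Z$.

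At step $j$, remove the first member of the chain. By $j$ applications of Lemma 4, it contains a block $X$ such that $\mathcal I_{i,j-1}[X]$ is proper for all $i<j$. This remains true when $X$ is shrunk.

Go through the remaining members $Z$ in turn. If possible, shrink $X$ to a block and $Z$ to a $d$-large set so that each point of $X$ has only countably many neighbours in $Z$. If this is impossible, call $Z$ *exceptional*. Let $X_j$ be the final value of $X$.

We claim that if $Z$ is exceptional, then $N(y)\cap Z$ is $d$-large for all but countably many $y\in X_j$. Suppose that uncountably many $y$ fail this.

- If $d=1$, then for uncountably many such $y$, the set $N(y)\cap Z$ is countable outside one fixed finite set of columns. Deleting these columns shows that $Z$ was not exceptional.
- If $d=2$, each such $y$ has a function $f_y\in\omega^\omega$ such that, for all large $i$ and all $k\ge f_y(i)$, the set $N(y)\cap Z$ is countable in column $(i,k)$. Since $\mathfrak b>\aleph_1$, there are $f$ and $i_0$ such that, for uncountably many $y$, this set is countable in all columns $(i,k)$ with $i\ge i_0$ and $k\ge f(i)$. The part of $Z$ in these columns is 2-large, so again $Z$ was not exceptional.

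If there were $m$ exceptional members, then for some $y\in X_j$ their intersections with $N(y)$ would form a $d$-chain of length $m$. By induction its union would contain a $K_{n-1}$, which together with $y$ is a $K_n$. So there are at most $m-1$ exceptional members. Discard them. At least $(n-j-1)m$ members remain, and step $j$ is complete.

Now choose $z_{n-1},\dots,z_0$ in this order. Before choosing $z_j$ we require
$$Y_i:=X_i\cap\bigcap_{j<l<n}N(z_l)\notin\mathcal I_{i,j}\qquad\text{for all }i\le j.$$
For $j=n-1$ this says that the ideals are proper. Given the requirement for $j$, the set $Y_j\subseteq X_j$ is uncountable. By (4), some $z_j\in Y_j$ satisfies $Y_i\cap N(z_j)\notin\mathcal I_{i,j-1}$ for all $i<j$. This is the requirement for $j-1$. The points $z_0,\dots,z_{n-1}$ form a $K_n$, a contradiction. ∎

From now on, assume that the graph is $K_n$-free. Applying Lemma 5 to a constant sequence gives:
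$$\text{no $d$-large set $Z$ satisfies }Z\Rightarrow_dZ.\tag{5}$$

### 3.3. The ordinal ω₁ω

Work inside one row. By the Dushnik–Miller theorem, each column contains an independent block. Let $Z_0$ be the union of one such block from each column.

Given a 1-large $Z_k$, use (5) to find a block $Y_k\subseteq Z_k$ and a 1-large $Z_{k+1}\subseteq Z_k$ with no edges between them. We may assume that $Z_{k+1}$ misses the column containing $Y_k$. Then $\bigcup_kY_k$ is independent and 1-large. Hence $\omega_1\omega\to(\omega_1\omega,n)^2$.

### 3.4. The ordinal ω₁ω²

**Lemma 6.** *Let $R$ be 1-large and $W$ be $d$-large. There are a 1-large $R'\subseteq R$ and a $d$-large $W'\subseteq W$ such that one of the following holds.*

1. *$R'\Rightarrow_dW'$.*
2. *For each column $Y$ of $R'$, the set $N(Y)\cap W'$ lies in finitely many columns if $d=1$, and in finitely many rows if $d=2$.*

*Proof.* Suppose that alternative 1 cannot be arranged. Then we can recursively choose blocks $Y_k\subseteq R$ in distinct columns, and $d$-large sets $W\supseteq W_0\supseteq W_1\supseteq\cdots$, with no edges between $Y_k$ and $W_k$.

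If $d=1$, choose blocks $P_k\subseteq W_k$ in distinct columns. If $d=2$, choose 1-large sets $P_k\subseteq W_k$, each inside a row, using distinct rows. Then $R'=\bigcup_kY_k$ and $W'=\bigcup_kP_k$ satisfy alternative 2. ∎

We find 1-large sets $R_k$ $(k<\omega)$, lying in distinct rows, with the following properties.

- **(i)** Each $R_k$ is independent.
- **(ii)** Each column of each $R_k$ has neighbours in only finitely many $R_l$.
- **(iii)** For $k\ne l$, all but finitely many columns of $R_k$ have neighbours in only finitely many columns of $R_l$.

By §3.3 there is a 2-large set $W_0$ whose intersection with each row is independent. Given $W_k$, take a row that meets it in a 1-large set. Apply Lemma 6 with $d=2$ to this intersection and to the part of $W_k$ in later rows. Call the resulting sets $R_k$ and $W_{k+1}$.

If alternative 1 held for infinitely many $k$, the union $Z$ of the corresponding $R_k$ would satisfy $Z\Rightarrow_2Z$, because $R_l\subseteq W_{k+1}$ for $l>k$. This contradicts (5). So after discarding finitely many $R_k$ we have (i) and (ii). Both properties survive shrinking the $R_k$ and passing to a subsequence.

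Next, list the ordered pairs $(k,l)$ with $k\ne l$ in type $\omega$. For each pair in turn, shrink the current $R_k$ and $R_l$ by Lemma 6 with $d=1$, and record an alternative that holds. Each $R_k$ thus runs through a decreasing sequence of 1-large sets. Take one block from each term, in distinct columns, and let the final $R_k$ be their union. It is contained in every term, apart from finitely many columns.

By Ramsey's theorem we may assume that, for $k<l$, the alternative recorded for $(k,l)$ is constant, and so is the one recorded for $(l,k)$. Suppose that either constant is alternative 1. Take $n!$ of the $R_k$ and delete finitely many columns from each. In increasing or decreasing order of index they then form a 1-chain, contrary to Lemma 5. So alternative 2 always holds, which gives (iii).

Finally, we select columns of the $R_k$ one at a time. At each moment finitely many $R_k$ are *active*, and finitely many of their columns have been selected. We maintain that the union of the selected columns is independent, and that each selected column has neighbours in only finitely many columns of each active $R_k$. Two moves are always possible.

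- By (ii), we can activate a new $R_l$ that has no edges to the selected columns.
- We can select a new column in any active $R_k$. By (i), (iii) and the maintained conditions, all but finitely many of its columns preserve those conditions.

In $\omega$ steps, activate infinitely many $R_k$ and select infinitely many columns in each. The union of the selected columns is independent and 2-large. This proves Theorem B. ∎

## 4. Consequences

**Corollary 7.** *If $\mathfrak b=\aleph_1$, then $\alpha\nrightarrow(\alpha,3)^2$ for every ordinal $\alpha$ with $\omega_1<\alpha<\omega_2$.*

*Proof.* This is a standard pinning argument. If $\alpha=\beta+\gamma$ with $\beta,\gamma<\alpha$, use the complete bipartite graph between the two summands.

Otherwise $\beta+\omega_1<\alpha$ for all $\beta<\alpha$. Let $\theta=\mathrm{cf}(\alpha)\in\{\omega,\omega_1\}$, and partition $\alpha$ into consecutive intervals $J_i$ $(i<\theta)$ of size $\aleph_1$. Let $\pi:\alpha\to\omega_1\theta$ map each $J_i$ bijectively onto the $i$-th copy of $\omega_1$.

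A set meeting only boundedly many $J_i$ uncountably has type at most $\beta+\omega_1<\alpha$ for some $\beta<\alpha$. So $\pi$ maps sets of type $\alpha$ to sets of type $\omega_1\theta$. Pull back along $\pi$ the triangle-free graph on $\omega_1\theta$ given by Theorem A. ∎

Theorem A and Corollary 7 give positive answers to Question 6.5 of [3] and to the parts of Questions 6.2 and 6.3 that concern $\mathfrak b$.

**Corollary 8.** *If $\mathrm{cov}(\mathcal M)>\aleph_1$, the following are equivalent:*

1. $\mathfrak b=\aleph_1$;
2. $\omega_1\omega\nrightarrow(\omega_1\omega,3)^2$;
3. $\omega_1\omega^2\nrightarrow(\omega_1\omega^2,3)^2$;
4. $\omega_1^2\nrightarrow(\omega_1\omega,4)^2$.

*Proof.* Statement 1 implies the others by Theorem A and Corollary 7. If statement 1 fails, then $\mathrm{add}(\mathcal M)>\aleph_1$, and Theorem B refutes the others. ∎

Golshani's model [6] shows that $\omega_1^2\nrightarrow(\omega_1^2,3)^2$ cannot be added to this list.

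**Corollary 9.** *It is consistent that stick holds and that, for all finite $n$,*
$$\omega_1\omega\to(\omega_1\omega,n)^2,\qquad \omega_1\omega^2\to(\omega_1\omega^2,n)^2,\qquad \omega_1^2\to(\omega_1\omega,n)^2 .$$

*Proof.* Garti and Shelah [5, §2] proved that the club principle $\clubsuit$, which implies stick, is consistent with $\mathrm{add}(\mathcal M)>\aleph_1$. Apply Theorem B in their model. The third relation follows from the first. ∎

This gives negative answers to the parts of Questions 6.2 and 6.3 of [3] that concern stick. It is the only result here that depends on [5]. So for $\kappa=\omega$, of the two hypotheses in [3, Theorem 4.3], stick can be dropped and $\mathfrak b=\aleph_1$ cannot.
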